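# Prescribing both multifractal spectra of a self-affine measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Olsen's fine $L^q$-spectrum $\vartheta$ and the multifractal spectrum $f$ of a strongly separated self-affine measure can be prescribed simultaneously, on compact sets of exponents $\alpha$ and of moments $q>0$, $q\neq1$. Each function must satisfy mild conditions of its own, but the only condition linking them is the universal inequality $f(\alpha)\le q\alpha-\vartheta(q)$. The planar examples are obtained from a Bedford–McMullen carpet by sliding two rectangles.

In particular, $\vartheta$ can be strictly convex on an interval, and the fine multifractal formalism can fail throughout an interval on which $\vartheta$ is analytic and strictly concave. We also find an open set of Gatzouras–Lalley measures in $\mathbb R^3$ whose local dimension exists only on a set of less than full dimension.

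## 1. Introduction

Let $\{T_i\}_{i\in\mathcal I}$ be a finite iterated function system (IFS) of invertible affine contractions of $\mathbb R^d$, and let $(p_i)_{i\in\mathcal I}$ be a positive probability vector. The associated *self-affine measure* is the probability measure
$$\mu=\sum_{i\in\mathcal I}p_i\,\mu\circ T_i^{-1}.$$
We write $\Lambda$ for its support, and call $\mu$ *strongly separated* if the sets $T_i(\Lambda)$ are disjoint. Such a measure is a Bernoulli measure on an expanding repeller.

This paper asks whether these measures obey a multifractal formalism. We find that they need not, even when all the maps share one diagonal linear part.

### 1.1. Background on multifractal analysis

The *multifractal spectrum* of $\mu$ is
$$f_\mu(\alpha)=\dim_{\mathrm H}\Bigl\{x\in\operatorname{supp}\mu:\ \dim_{\mathrm{loc}}(\mu,x):=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Bigr\},$$
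with the conventions $\dim_{\mathrm H}\varnothing=\sup\varnothing=-\infty$. For a function $g$, write $g^*(\alpha)=\inf_q(q\alpha-g(q))$. The classical multifractal formalism predicts that $f_\mu=\tau_\mu^*$, where $\tau_\mu$ is the $L^q$-spectrum.

Since $\tau_\mu$ is a box-counting quantity, this prediction fails whenever the Hausdorff and box dimensions of the support differ. Olsen [O1] introduced a Hausdorff-type replacement, the *fine $L^q$-spectrum* $\vartheta_\mu$, which we recall in §2.1. It satisfies $\vartheta_\mu(0)=-\dim_{\mathrm H}\operatorname{supp}\mu$ and
$$f_\mu(\alpha)\le q\alpha-\vartheta_\mu(q)\qquad\text{for all }\alpha,q\in\mathbb R.\tag{1.1}$$
The *fine multifractal formalism* holds at $\alpha$ if $f_\mu(\alpha)=\vartheta_\mu^*(\alpha)$.

### 1.2. The formalism for self-affine measures

For separated Bedford–McMullen carpets and sponges, the fine formalism was established by King [Ki] and Olsen [O2]; see also [JR]. Jordan, Kolossváry and Rutar [JKR] recently treated planar Gatzouras–Lalley measures with separation of principal projections. There $f_\mu$ can be discontinuous, but duality survives: $\vartheta_\mu=f_\mu^*$, and the fine formalism holds at $\vartheta_\mu'(q)$ whenever this derivative exists. Partial results for typical translations and for dominated irreducible systems appear in [BF, BKK].

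Positive moments are particularly well behaved in the conformal theory. Feng [F] proved that every self-conformal measure, regardless of overlaps, satisfies the classical formalism at $\tau_\mu'(q)$ whenever $q\ge1$ and the derivative exists. The non-concave spectra of overlapping self-similar measures found by Testud [T] and Hare [Ha] are associated with negative moments.

General measures are far more flexible: Barral [Bar] and Buczolich and Seuret [BS] realized large classes of functions as spectra. Their constructions make new choices at every scale, whereas a self-affine measure has finitely many parameters.

### 1.3. Main results

A function $g$ is *Souslin* if $\{g>c\}$ is an analytic set for every $c\in\mathbb R$. Every Borel function is Souslin. A *chord* of a function $\varphi$ is an affine function $q\mapsto q\alpha-v$ which agrees with $\varphi$ at two distinct points.

**Theorem A.** *Let $d\ge2$ and $0\le s\le d-1$. Let $J\subset(0,\infty)\setminus\{s\}$ be compact. Let $Q=Q_-\cup Q_+$, where each of $Q_-\subset(0,1)$ and $Q_+\subset(1,\infty)$ is empty or a non-degenerate compact interval. Suppose that $g\colon J\to\{-\infty\}\cup[0,\infty)$ and $\varphi\colon Q\to\mathbb R$ satisfy the following for some $\varepsilon_0>0$.*

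* **(A1)** *$g$ is Souslin, $g(\alpha)\le\min\{\alpha,d-1\}-\varepsilon_0$ on $J$, and $g(\alpha)\ge s+\varepsilon_0$ whenever $\alpha>s$.*
* **(A2)** *$\varphi(q)<s(q-1)$ on $Q$, and every chord $q\mapsto q\alpha-v$ of $\varphi|_{Q_-}$ or $\varphi|_{Q_+}$ has $\varepsilon_0\le v\le\min\{\alpha,d-1\}-\varepsilon_0$.*
* **(A3)** *$g(\alpha)\le q\alpha-\varphi(q)$ for all $\alpha\in J$ and $q\in Q$.*

*Then there is a strongly separated self-affine measure $\mu$ on $\mathbb R^d$, whose maps share one diagonal linear part, such that*
$$f_\mu=g\ \text{ on }J\qquad\text{and}\qquad\vartheta_\mu=\varphi\ \text{ on }Q.$$
*Moreover, if a tangent line $q\mapsto q\alpha-v$ of $\varphi$ lies above $\varphi$ on $Q$, then $\vartheta_\mu^*(\alpha)=v$.*

We make three comments.

1. The hypotheses are close to the constraints obeyed by every compactly supported measure on $\mathbb R^{d-1}$ of exact dimension $s$; see §2.2. Apart from strictness, the only additional requirement is that $g>s$ to the right of $s$. We make no claim outside $J$ and $Q$.
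2. Taking $s=0$ and $Q=\varnothing$ gives a characterization. A function on $J$ with $\varepsilon_0\le g(\alpha)\le\min\{\alpha,d-1\}-\varepsilon_0$ is the spectrum of a strongly separated self-affine measure on $\mathbb R^d$ if and only if it is Souslin.
3. For $d=2$, we start from a Bedford–McMullen measure covered by [Ki, JKR] and move two rectangles horizontally by at most one hundredth of their width. The projected IFS is then exponentially separated in the sense of Hochman [Ho]. So the phenomenon is not caused by exact or super-exponentially close overlaps.

Here is a concrete case, in the range of moments covered by Feng's theorem for conformal systems.

**Corollary B.** *Let $\psi\colon[2,3]\to\mathbb R$ have supremum norm and Lipschitz constant at most $0.01$, and let $g\colon[0.45,0.55]\to\{-\infty\}\cup[0,0.09]$ be any Borel function. There is a strongly separated planar self-affine measure with*
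$$\vartheta_\mu(q)=\tfrac q2-\tfrac14+\psi(q)\ \text{ on }[2,3],\qquad f_\mu=g\ \text{ on }[0.45,0.55].$$
*In particular, $\vartheta_\mu$ can be strictly convex on $[2,3]$. It can also be analytic and strictly concave there, with $\vartheta_\mu^*(\vartheta_\mu'(q))>0$ for all $q\in(2,3)$, while no point has local dimension $\vartheta_\mu'(q)$.*

The translations in Theorem A are carefully chosen. In three dimensions, duality also fails robustly, and without disturbing the column structure. The terminology is explained in §6.

**Theorem C.** *There is a non-empty open set of Gatzouras–Lalley measures in $\mathbb R^3$ with separation of principal projections for which*
$$\dim_{\mathrm H}\{x\in\Lambda:\dim_{\mathrm{loc}}(\mu,x)\text{ exists}\}<0.52<\dim_{\mathrm H}\Lambda.$$
*In particular, $\vartheta_\mu(0)<f_\mu^*(0)$.*

Thus the identity $\vartheta_\mu=f_\mu^*$ of [JKR] needs both the columns and the plane.

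The idea behind Theorem A is as follows. The maps contract by $m^{-1}$ horizontally and by $m^{-L}$ vertically. The mass of a ball of radius $m^{-Lk}$ therefore depends on all horizontal codings of its centre between times $k$ and $Lk$. A shifted rectangle starts a second, much heavier coding. This coding survives only while the point obeys a list of instructions written in the digits of the shift. To have a moderate local dimension, the point must restart the list again and again while obeying several copies of it at once. We design the list so that this forces the point to follow one branch of a binary tree, whose vertices then dictate its local behaviour.

Carpets with translated columns were studied by Fraser and Shmerkin [FS], and Banaji [Ban] used a Liouville translation to construct a self-affine set with no box dimension. Imposing different exponents on widely separated ranges of scales is a familiar device; see [Bar]. Theorem C combines the exponentially periodic sequences of Das and Simmons [DS] with a choice of scales taken from [JKR].

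## 2. Background on the fine $L^q$-spectrum

### 2.1. Definition and a covering lemma

Let $\mu$ be a compactly supported probability measure on $\mathbb R^d$. For $E\subset\operatorname{supp}\mu$, put
$$\mathcal H^{q,t}_\mu(E)=\sup_{F\subset E}\ \lim_{r\to0}\ \inf\sum_i\mu(B(x_i,r_i))^qr_i^t,$$
where the infimum is over countable covers of $F$ by closed balls with $x_i\in F$ and $r_i\le r$. This is an outer measure [O1], and $\mathcal H_\mu^{0,t}$ is comparable to Hausdorff measure. One defines
$$\vartheta_\mu(q)=-\inf\{t:\mathcal H_\mu^{q,t}(\operatorname{supp}\mu)<\infty\}.$$

Call $E\subset\operatorname{supp}\mu$ an *$(\alpha,v)$-set at scale $r<1$* if it can be covered by at most $r^{-v}$ cubes of side $r$, and $\mu(B(x,r))\le r^\alpha$ for all $x\in E$.

**Lemma 2.1.** *Let $E_n$ be an $(\alpha_n,v_n)$-set at scale $r_n\le2^{-n}$. If $q\ge0$ and $t>\sup_n(v_n-q\alpha_n)$, then $\mathcal H^{q,t}_\mu(\limsup E_n)=0$. In particular, $\dim_{\mathrm H}\limsup E_n\le\sup_nv_n$.*

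*Proof.* Let $F\subset\limsup E_n$. Split each cube covering $E_n$ into $d^d$ cubes of diameter at most $r_n$. For each small cube meeting $F\cap E_n$, take a ball of radius $r_n$ centred in that intersection. The balls with $n\ge N$ cover $F$ and contribute at most $d^d\sum_{n\ge N}r_n^{t+q\alpha_n-v_n}$, which tends to $0$. ∎

### 2.2. Constraints valid for all measures

Always $f_\mu(\alpha)\le\min\{\alpha,d\}$. If $\mu$ has exact dimension $s$, then $f_\mu(s)=s$, so (1.1) gives $\vartheta_\mu(q)\le s(q-1)$. The next proposition explains the remaining hypotheses of Theorem A. It is not used in the proof of that theorem.

**Proposition 2.2.** *The function $f_\mu$ is Souslin. Every chord $q\mapsto q\alpha-v$ of the restriction of $\vartheta_\mu$ to $(0,1)$ or to $(1,\infty)$ has $0\le v\le\min\{\alpha,d\}$.*

*Proof.* The set $\{(\alpha,x):\dim_{\mathrm{loc}}(\mu,x)=\alpha\}$ is Borel; let $E_\alpha$ denote its sections. For $c<0$, the set $\{f_\mu>c\}$ is its projection. Let $c\ge0$. By Frostman's lemma, $f_\mu(\alpha)>c$ exactly when there are $N\in\mathbb N$ and a probability measure $\nu$ with $\nu(E_\alpha)=1$ and $\nu(B(x,r))\le Nr^{c+1/N}$ for all $x,r$. This is a Borel condition on $(\alpha,\nu,N)$ by [Ke, Theorem 17.25], so its projection is analytic.

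Write $b=-\vartheta_\mu$. If $\mathcal H_\mu^{q,t}$ vanishes, then so does $\mathcal H_\mu^{pq,pt}$ for $p\ge1$. Hence $b(q)/q$ is non-increasing, which gives $v\ge0$.

Next let $(q_0,t_0)$ be $(1,0)$ or $(0,d)$, let $t>b(q)$, and let $(q',t')$ lie on the segment between $(q,t)$ and $(q_0,t_0)$. For $B=B(x,r)$,
$$\mu(B)^{q'}r^{t'}\le\max\{\mu(B)^qr^t,\ \mu(B)^{q_0}r^{t_0}\}.$$
The second term has bounded sum over disjoint small balls. By the Besicovitch covering theorem, the set of $x$ where it attains the maximum for arbitrarily small $r$ has finite $\mathcal H_\mu^{q',t'}$-measure. The complement is a countable union of sets on which the first term is the larger for all $r\le1/k$, and these sets are null. So $b(q')\le t'$. The two choices of $(q_0,t_0)$ give $v\le\alpha$ and $v\le d$. ∎

## 3. Sponges with two shifted boxes

Fix $d\ge2$, rational numbers $s\in[0,d-1)$ and $h\in(0,d-1)$, and numbers $\varepsilon\in(0,1)$ and $K\ge d$. Set
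$$\rho=\frac{\varepsilon}{2d},\qquad C=\Bigl\lceil\frac{4(K+1)}\varepsilon\Bigr\rceil,\qquad M=\Bigl\lceil\frac{C+2}\rho\Bigr\rceil.$$
Choose an integer $L\ge2M^4/\rho$ with $Ls,Lh\in\mathbb Z$, and an integer $R$ with $(36/R)^{\rho/8}\le1/100$.

### 3.1. The iterated function system

The alphabet $\mathcal C$ of columns has four kinds of letters.

* The set $\mathcal D$ of *data letters* consists of the four vertices of the trapezoid $\{(\alpha,v):0\le v\le h,\ v+\varepsilon/2\le\alpha\le K\}$.
* There are two *markers* $\mathsf e_0,\mathsf e_1$. We put $\mathcal A=\mathcal D\cup\{\mathsf e_0,\mathsf e_1\}$.
* There are two *shifted letters* $\mathsf e_0',\mathsf e_1'$.
* The set $\mathcal B$ of *heavy letters* consists of all triples $(c,S,\omega)$ with $c\in S\subset\mathcal A$ and $\omega\in\{1,\dots,R\}$.

The eight letters outside $\mathcal B$ are called *light*.

Assign distinct numbers $z(c)$ and $z(S,\omega)$ from $\{10,10^2,10^3,\dots\}$ to the letters $c\in\mathcal A$ and to the pairs $(S,\omega)$. These numbers satisfy no non-trivial linear relation with coefficients in $\{-9,\dots,9\}$. We call this property *independence*. Put
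$$z(c,S,\omega)=z(c)+z(S,\omega),\qquad z(\mathsf e_i')=z(\mathsf e_i),\qquad Z=\max_{c\in\mathcal C}z(c).$$

Let $m$ be a large integer. Column $c$ contains $m^{Lv(c)}$ boxes, each of weight $m^{-L\alpha(c)}$. For a data letter, $(\alpha(c),v(c))$ is the vertex $c$ itself. For markers and shifted letters, it is $(K,0)$. The heavy columns have $v(c)=s$ and share the remaining weight equally. We write $p_*$ for the total weight of one heavy column.

Each light column has total weight between $m^{-LK}$ and $m^{-L\varepsilon/2}$. We take $m\ge d$ so large that
$$\delta:=\frac Z{m-1}\le\frac1{100},\qquad\#\mathcal C\le m^{\varepsilon/2},\qquad p_*\ge m^{-\varepsilon/2},\qquad8m^{-L\varepsilon/2}\le m^{-L\varepsilon/4},$$
and so that the boxes $i\in\mathcal I$ can be given distinct rows $b_i\in(3\mathbb Z\cap[0,m^L-1])^{d-1}$. This is possible because $s,h<d-1$. Note that no column has weight greater than $p_*$.

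An *instruction list* is a family of sets $S^i_n\subset\mathcal A$, for $i\in\{0,1\}$ and $n\ge1$. A *noise sequence* is a family of numbers $\omega_n^i\in\{1,\dots,R\}$. Together they define the shifts
$$\xi_i=\sum_{n\ge1}z_n^im^{-n}\in(0,\delta],\qquad\text{where }z_n^i=z(S_n^i,\omega_n^i).$$
Put $\tilde z(\mathsf e_i')=z(\mathsf e_i)-\xi_i$, and $\tilde z=z$ on all other letters. A box $i$ in column $c$ corresponds to the map
$$T_i(x_1,x')=\Bigl(\frac{x_1+\tilde z(c)}m,\ \frac{x'+b_i}{m^L}\Bigr),\qquad(x_1,x')\in\mathbb R\times\mathbb R^{d-1}.$$
These maps send the unit cube to disjoint subsets of itself. Let $\mu$ be the resulting strongly separated self-affine measure.

Each $x\in\Lambda$ has a unique coding, and hence a *column sequence* $a\in\mathcal C^{\mathbb N}$. Its first coordinate is $\Pi(a)=\sum_n\tilde z(a_n)m^{-n}$. Write
$$r_k=m^{-Lk},\qquad\bar\alpha_k(a)=\frac1k\sum_{n\le k}\alpha(a_n),\qquad\bar v_k(a)=\frac1k\sum_{n\le k}v(a_n).$$
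There are $r_k^{-\bar v_k(a)}$ words in $\mathcal I^k$ with columns $a_1\cdots a_k$. Hence the points whose column sequence begins with $a_1\cdots a_{Lk}$ can be covered by $r_k^{-\bar v_k(a)}$ cubes of side $r_k$.

Let $W_k(x)$ be the closed ball of radius $r_k$ about $x$ in the maximum norm. Then $W_{k+1}(x)\subset B(x,r_k)\subset W_k(x)$. Distinct cylinders of level $k$ are at distance at least $2r_k$, so
$$\mu(W_k(x))=r_k^{\bar\alpha_k(a)}\ \mathbb P\bigl(|\Pi(a')-\Pi(a)|\le r_k\bigr).\tag{3.1}$$
Here $a'$ agrees with $a$ up to time $k$, and its later letters are chosen independently according to the column weights.

### 3.2. Choosing the noise

Fix an instruction list. Write $\mathbf z_n=(z_n^0,z_n^1)$ and $\xi=(\xi_0,\xi_1)$. The noise will ensure that a combination of several shifts cannot imitate a single shift.

A *pattern* of length $N$ is a sequence $\mathbf u_0,\dots,\mathbf u_{N-1}\in\{-1,0,1\}^2$ whose first two non-zero terms are $\mathbf u_0$ and $\mathbf u_b$, for some $b\ge1$, and are both signed coordinate vectors. A time $n\in(b,N]$ is *resonant* if there are $c\in\mathcal A$ and $c'\in\mathcal B$ such that
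$$\operatorname{dist}\Bigl(\sum_{l<n}m^{n-l}\,\mathbf u_l\cdot\xi+z(c')-z(c),\ m\mathbb Z\Bigr)\le2\delta.$$

**Lemma 3.1.** *There is a noise sequence for which every pattern, of any length $N$, has at most $\rho N/4$ resonant times, and for which the projected IFS is exponentially separated.*

*Proof.* Choose the $\omega_n^i$ independently and uniformly, and let $\mathcal F_n$ be the $\sigma$-algebra generated by $\mathbf z_1,\dots,\mathbf z_n$. Fix a pattern and $n\in(b,N]$. Then
$$\sum_{l<n}m^{n-l}\mathbf u_l\cdot\xi=m^n\mathbf u_0\cdot\xi+m^{n-b}\mathbf w\cdot\xi,\qquad\text{where }\mathbf w=\sum_{b\le l<n}m^{b-l}\mathbf u_l.$$
Modulo $m$, the first term is within $\delta$ of $\mathbf u_0\cdot\mathbf z_n$. Since $\|\mathbf w-\mathbf u_b\|_1\le2/(m-1)$, the second term is within $4\delta$ of $A_n+\mathbf u_b\cdot\mathbf z_{n-b}$, where
$$A_n=\sum_{l<n-b}m^{n-b-l}\,\mathbf w\cdot\mathbf z_l$$
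is $\mathcal F_{n-b-1}$-measurable.

Let $H_n$ be the sum of $\mathbf u_b\cdot\mathbf z_{n-b}$ and the integer nearest to $A_n$. It is $\mathcal F_{n-b}$-measurable. As $7\delta<1/2$, resonance at $n$ implies
$$-H_n\equiv\mathbf u_0\cdot\mathbf z_n+z(c')-z(c)\pmod m\quad\text{for some }c\in\mathcal A,\ c'\in\mathcal B.\tag{3.2}$$

Let $U_n$ be the event that $H_n$ is congruent to an element of $z(\mathcal A)-z(\mathcal A)$, a set with at most $36$ elements. Given $\mathcal F_{n-b-1}$, the variable $H_n$ is uniform on $R$ distinct residues. Hence $\mathbb P(U_n\mid\mathcal F_{n-b-1})\le36/R$.

Let $U_n'$ be the event that (3.2) holds but $U_n$ does not. The right side of (3.2) has absolute value less than $m/2$, so it is determined by $H_n$. Writing $c'=(c'',S,\omega)$, it has the form
$$\pm z_n^i+z(S,\omega)+z(c'')-z(c),$$
where the sign and $i$ are fixed by $\mathbf u_0$. Outside $U_n$, the first two terms do not cancel. By independence, $z_n^i$ is then one of at most two numbers determined by $H_n$. Hence $\mathbb P(U_n'\mid\mathcal F_{n-1})\le2/R$.

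For each of the two families of events, the probability that at least $\rho N/8$ of them occur is at most $2^N(36/R)^{\rho N/8}\le50^{-N}$. There are at most $9^N$ patterns of length $N$. So the first conclusion fails with probability at most $2\sum_{N\ge1}(9/50)^N<1/2$.

For exponential separation, take distinct $a,a'\in\mathcal C^n$ and write
$$\Delta=\sum_{l\le n}m^{n-l}\bigl(\tilde z(a_l')-\tilde z(a_l)\bigr)=k+k_0\xi_0+k_1\xi_1,$$
with integers $k,k_0,k_1$ not depending on the noise. If $k_0=k_1=0$, then the two words have the same shifted letters in the same places. Their digit strings therefore differ, and $|\Delta|\ge1$. If $k_i\ne0$, then given $\xi_{1-i}$, the inequality $|\Delta|\le m^{-Dn}$ determines $z_1^i,\dots,z_{Dn}^i$. It therefore has probability at most $R^{-Dn}$. Choose an integer $D$ with $R^D>(\#\mathcal C)^2$. By the Borel–Cantelli lemma, almost surely $|\Delta|>m^{-Dn}$ for all such pairs and all large $n$. ∎

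From now on, the noise is chosen as in Lemma 3.1.

### 3.3. Overlaps in the projection

**Lemma 3.2.** *Suppose that $a,a'\in\mathcal C^{\mathbb N}$ satisfy $|\Pi(a)-\Pi(a')|\le m^{-N}$ and first differ at a time $j<N$. After interchanging them if necessary, $a_j=\mathsf e_i$ and $a_j'=\mathsf e_i'$ for some $i$. Let $j'$ be the first time in $(j,N)$ at which $a$ has a shifted letter, or $j'=N$ if there is none. Then:*

1. *For $j<n<j'$, we have $a_n\in S^i_{n-j}$ and $a_n'=(a_n,S_{n-j}^i,\omega_{n-j}^i)$.*
2. *At most $\rho N/4$ times $n\in[j',N)$ have $(a_n,a_n')\in\mathcal A\times\mathcal B$. The same holds for $\mathcal B\times\mathcal A$.*

*Proof.* Put $\Delta_n=\sum_{l\le n}m^{n-l}(\tilde z(a_l')-\tilde z(a_l))$. For $n<N$, we have $|\Delta_n|\le m^{-1}+\delta\le2\delta$. Taking $n=j$ gives $z(a_j)=z(a_j')$, which proves the first assertion. Thus $\Delta_j=-\xi_i$.

Let $\xi_i^{(n)}=\sum_{l>n}z_l^im^{n-l}\in(0,\delta]$. Suppose that $j<n<N$ and $\Delta_{n-1}=-\xi_i^{(n-1-j)}$. Then
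$$\Delta_n=\tilde z(a_n')-\tilde z(a_n)-z^i_{n-j}-\xi_i^{(n-j)}.\tag{3.3}$$
The integer $z(a_n')-z(a_n)-z_{n-j}^i$ therefore has absolute value at most $4\delta$, so it vanishes. By independence, $a_n'=(c,S_{n-j}^i,\omega_{n-j}^i)$ with $c\in S^i_{n-j}$ and $z(c)=z(a_n)$. If $a_n$ is not shifted, then $a_n=c$ and $\Delta_n=-\xi_i^{(n-j)}$. Induction proves (1), and shows that $a'_{j'}\in\mathcal B$ if $j'<N$.

For (2), assume $j'<N$. For $0\le l<N-j$, let $\mathbf u_l$ have coordinates
$$\mathbf 1[a_{j+l}=\mathsf e_\iota']-\mathbf 1[a'_{j+l}=\mathsf e_\iota'],\qquad\iota=0,1.$$
This is a pattern with $b=j'-j$. If $n\in[j',N)$ and $(a_n,a_n')\in\mathcal A\times\mathcal B$, then $n>j'$, and the bound $|\Delta_n|\le2\delta$ shows that $n-j$ is resonant. Now apply Lemma 3.1. For $\mathcal B\times\mathcal A$, use the pattern $(-\mathbf u_l)$. ∎

### 3.4. The measure of a ball

We say that $a$ has a *marker at $j$ obeyed up to $N$* if, for some $i$,
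$$a_j=\mathsf e_i\qquad\text{and}\qquad a_n\in S^i_{n-j}\ \text{ for all }j<n\le N.$$
Define $\kappa\in(0,\varepsilon/2]$ by $p_*^{L-1}=m^{-L\kappa}$. This number does not depend on the instruction list.

**Lemma 3.3.** *Let $x\in\Lambda$ have column sequence $a$.*

1. *If $a_n\in\mathcal A$ for all $n>k$, then $\mu(W_k(x))\le Lk\,p_*^{-1}\,r_k^{\bar\alpha_k(a)+\kappa}$.*
2. *If a marker at $j\in(k,Lk]$ is obeyed up to $Lk$, then $\mu(W_k(x))\ge m^{-LK(j-k)}\,r_k^{\bar\alpha_k(a)+\kappa}$.*

*Proof.* We use (3.1). In case (1), Lemma 3.2 shows that the first $Lk-1$ letters of a contributing sequence $a'$ either agree with $a$ or are determined by the first time of disagreement. This leaves at most $Lk$ possibilities, each of probability at most $p_*^{Lk-k-1}$.

In case (2), let $a'$ agree with $a$ before $j$, have the corresponding shifted letter at $j$, and continue as in Lemma 3.2(1) up to time $Lk$. By (3.3), every such $a'$ has $|\Pi(a')-\Pi(a)|\le2\delta r_k$. This event has probability at least $m^{-LK(j-k)}p_*^{Lk-k}$. ∎

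Define
$$X_k=\{x\in\Lambda:\mu(W_k(x))<r_k^K\},\qquad Y_k=\{x\in\Lambda:\#\{n\le k:a_n\in\mathcal A\}<\rho k\}.$$
Every letter outside $\mathcal A$ has $v(c)\le s\le\alpha(c)$. On $Y_k$ we therefore have $\bar\alpha_k\ge s-\varepsilon$ and $\bar v_k\le s+\varepsilon/2$. Also $(\#\mathcal C)^{Lk}\le r_k^{-\varepsilon/2}$. Consequently, at scale $r_k$,
$$X_k\text{ is a }(K,d)\text{-set},\qquad Y_k\text{ is an }(s-\varepsilon,s+\varepsilon)\text{-set}.\tag{3.4}$$
Call $x$ *tame* if it lies in only finitely many of the sets $X_k\cup Y_k$. Tame points are forced to obey the instructions.

**Proposition 3.4.** *The column sequence of a tame point has markers at times $j_1<j_2<\cdots$ such that $j_{u+1}\le Mj_u$ and the marker at $j_u$ is obeyed up to $j_{u+3}$.*

*Proof.* It suffices to find, for every large $k$, a marker in $(k,Mk]$ obeyed up to $M^4k$. We can then take $k=j_u$ to define $j_{u+1}$.

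The probability that the sequence $a'$ in (3.1) has at least $Ck$ light letters in $(k,Lk]$ is at most $2^{Lk}m^{-L\varepsilon Ck/4}<r_k^K$. Since $x\notin X_k$, some $a'$ with fewer than $Ck$ such letters agrees with $a$ up to $k$ and satisfies $|\Pi(a')-\Pi(a)|\le r_k$.

Call $n\in(k,Lk)$ a *gain* if $a_n\in\mathcal A$ and $a_n'\in\mathcal B$. For $k\le N<Lk$ we have $x\notin Y_N$, so there are at least $\rho N-(C+1)k$ gains up to time $N$. Taking $N=Mk$ shows that the first disagreement occurs at some $j\in(k,Mk]$. Taking $N=Lk-1$ shows that there are at least $3\rho Lk/4$ gains in total.

Apply Lemma 3.2 with $N=Lk$. By part (2), at least $\rho Lk/2\ge M^4k$ gains lie in $(j,j')$. If the sequences had been interchanged in that lemma, part (1) would give $a_n\in\mathcal B$ throughout $(j,j')$, leaving no gains there. So they were not interchanged, and $a$ has a marker at $j$ obeyed up to $j'-1\ge M^4k$. ∎

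## 4. Encoding a labelled tree

Let
$$\mathcal T=\{(\alpha,v):0\le v\le h,\ v+\varepsilon\le\alpha\le K\}.$$
Fix a label $(\alpha_w,v_w)\in\mathcal T$ for every finite binary word $w$. A *branch* is an element $\beta\in\{0,1\}^{\mathbb N}$, and $\beta|n$ is its prefix of length $n$. In this section we turn the labels into an instruction list.

### 4.1. The instruction list

We first record the labels in a sequence $y\in\mathcal D^{\mathbb N}$. Order the binary words by length and then lexicographically. Inductively, choose integers $\ell(w)\ge2^{|w|+1}$ and the letters of $y$ so that:

* $\ell(w)>L\ell(w')^{60}$ for all earlier words $w'$;
* the average of $(\alpha(y_n)+\kappa,v(y_n))$ over $n\le\ell(w)$ is within $2^{-|w|}$ of $(\alpha_w,v_w)$;
* the first $L\ell(w)^{60}$ letters of $y$ have period $\ell(w)$.

This is possible because $\mathcal T-(\kappa,0)$ lies in the convex hull of $\mathcal D$, and $\ell(w)$ can be taken much larger than the part of $y$ already chosen. Let $y^w$ be the two-sided periodic extension of $y_1\cdots y_{\ell(w)}$.

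A *node* is a pair $\sigma=(l,w')$, where the *level* $l$ is a positive integer and $w'$ is a binary word of length $\lfloor\log_2l\rfloor$. Write $(l,w')\prec(l',w'')$ if $l<l'$ and $w'$ is a prefix of $w''$. There are at most $l^2$ nodes of level at most $l$.

The *window* of a word $w$ is the set of levels in $[\ell(w),\ell(w)^3)$. Distinct windows are disjoint. A node $(l,w')$ has *type* $1$ if $l$ lies in the window of a prefix of $w'$, and type $0$ otherwise.

**Lemma 4.1.** *One can assign to each node $\sigma$ of level $l$ an integer $\langle\sigma\rangle\in[l^{20},(l+1)^{20})$ so that:*

1. *$\ell(w)$ divides $\langle\sigma\rangle$ whenever $l$ lies in the window of $w$;*
2. *there is no non-trivial integer relation $\sum c_\sigma\langle\sigma\rangle=0$ with $\sum|c_\sigma|\le6$.*

*Proof.* Choose the numbers one at a time, in order of level. At level $l$, condition (2) excludes at most $6(2l^2+1)^5\le1458\,l^{10}$ values. For $l=1$ there are $2^{20}-1$ candidates. For $l\ge2$, any required divisor is at most $l$, so there are at least $20\,l^{18}>1458\,l^{10}$ candidates. ∎

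Let $\mathcal G=\{\langle\sigma\rangle-\langle\sigma'\rangle:\sigma'\prec\sigma\}$. By Lemma 4.1(2), each $n\in\mathcal G$ determines its pair of nodes. We write $[n]=\sigma-\sigma'$ for their formal difference. The same property gives
$$[n+n']=[n]+[n']\qquad\text{whenever }n,\ n',\ n+n'\in\mathcal G.\tag{4.1}$$

We can now define the instructions.

* The set $S_n^0$ contains all four data letters. The only data letter in $S_n^1$ is $y_n$.
* If $n\in\mathcal G$ and $[n]=\sigma-\sigma'$, then both sets contain exactly one marker, namely $\mathsf e_{\operatorname{type}(\sigma)}$. If $n\notin\mathcal G$, they contain no marker.

From now on, $\mu$ is the measure of §3 for this instruction list.

### 4.2. Following a branch

**Proposition 4.2.** *For every branch $\beta$ and every $q\in\mathbb R$,*
$$\vartheta_\mu(q)\le\limsup_{n\to\infty}\,(q\alpha_{\beta|n}-v_{\beta|n}).$$
*If $\alpha_{\beta|n}\to\alpha$, then also $f_\mu(\alpha)\ge\liminf_nv_{\beta|n}$.*

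*Proof.* Define a column sequence $a$ as follows. For each node $\sigma$ whose word is a prefix of $\beta$, put $\mathsf e_{\operatorname{type}(\sigma)}$ at position $\langle\sigma\rangle$. At the other positions in $[\ell(\beta|n)^{20},\ell(\beta|(n+1))^{20})$, let $a$ agree with $y^{\beta|n}$. Fill the remaining initial positions with any data letters.

Each marker, at $j=\langle\sigma\rangle$ say, is obeyed up to $Lj$. Indeed, all later markers are allowed by construction, and data letters are restricted only if $\sigma$ has type $1$. In that case its level lies in the window of a prefix $w$ of $\beta$, so $\ell(w)$ divides $j$ and $Lj<L\ell(w)^{60}$. A data letter at $n\in(j,Lj]$ then equals $y_n^w=y_{n-j}$, as required.

The first marker after $k$ occurs at $k+o(k)$. Let $E$ be the set of points with column sequence $a$. Let $\nu$ be the probability measure on $E$ which chooses the boxes in successive columns independently and uniformly. By Lemma 3.3, uniformly for $x\in E$ and $r_{k+1}<r\le r_k$,
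$$\mu(B(x,r))=r^{\bar\alpha_k(a)+\kappa+o(1)},\qquad\nu(B(x,r))=r^{\bar v_k(a)+o(1)}.$$

Markers and incomplete periods occupy $o(k)$ of the first $k$ positions. Hence, up to $o(1)$, the vector $(\bar\alpha_k(a)+\kappa,\bar v_k(a))$ is a weighted average of the labels along $\beta$, in which the weight of each fixed prefix tends to zero. The second assertion now follows from the mass distribution principle.

If $t<\liminf_n(v_{\beta|n}-q\alpha_{\beta|n})$, then $\nu(B(x,r))\le\mu(B(x,r))^qr^t$ for all $x\in E$ and all small $r$. So $\mathcal H^{q,t}_\mu(E)\ge1$, which gives $\vartheta_\mu(q)\le-t$. This proves the first assertion. ∎

### 4.3. Recovering the branch

We now show that every tame point follows some branch.

**Lemma 4.3.** *Let $a$ and $(j_u)$ be as in Proposition 3.4. There are an integer $n_0$ and nodes $\sigma_1\prec\sigma_2\prec\cdots$ with $j_u=n_0+\langle\sigma_u\rangle$. Moreover, if $u\ge3$ and $a$ has a marker at $n>j_u$, then $n=n_0+\langle\sigma\rangle$ for some $\sigma\succ\sigma_u$, and $a_n=\mathsf e_{\operatorname{type}(\sigma)}$.*

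*Proof.* Call an increasing tuple of integers a *clique* if all its positive differences lie in $\mathcal G$. For a clique $(n_1,n_2,n_3)$, (4.1) forces a cancellation in $[n_2-n_1]+[n_3-n_2]$. Call the triple *forward* if the upper node of the first difference is the lower node of the second. Call it *backward* if the lower node of the first is the upper node of the second. Exactly one of these holds.

In a clique $(n_1,n_2,n_3,n_4)$, the two consecutive triples have the same orientation. To see this, write $[n_3-n_2]=\sigma-\sigma'$. If the first triple is forward and the second backward, then
$$[n_4-n_1]=\sigma+\sigma'-\zeta-\zeta'\qquad\text{with }\zeta,\zeta'\prec\sigma'.$$
In the opposite case,
$$[n_4-n_1]=\zeta+\zeta'-\sigma-\sigma'\qquad\text{with }\zeta,\zeta'\succ\sigma.$$
Neither expression is a difference of two nodes.

Any four consecutive times $j_u$ form a clique, so all consecutive triples have the same orientation. They cannot all be backward, since there is no infinite descending chain of nodes. Thus $[j_{u+1}-j_u]=\sigma_{u+1}-\sigma_u$ for an increasing chain $(\sigma_u)$. This proves the first assertion.

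For the second, transitivity of $\prec$ lets us assume that $j_u<n\le j_{u+1}$. Then $(j_{u-2},j_{u-1},j_u,n)$ is a clique whose first triple is forward. Hence $[n-j_u]=\sigma-\sigma_u$ for some $\sigma\succ\sigma_u$, and the instructions determine the letter $a_n$. ∎

For a word $w$, write $\ell=\ell(w)$. Let $G_w$ be the set of $x\in\Lambda$ whose column sequence has the following two properties:

* $a_n\in\mathcal A$ for all $n>\ell$;
* on $[1,\ell^{41}]$, the sequence $a$ differs from some shift of $y^w$ in at most $2\ell^{21}$ places.

In what follows, $o(1)$ refers to the limit $|w|\to\infty$. Uniformly on $G_w$ and for $\ell^{40}\le k\le\ell^{41}$,
$$(\bar\alpha_k(a)+\kappa,\ \bar v_k(a))=(\alpha_w,v_w)+o(1).\tag{4.2}$$
For $k=\ell^{40}$, there are only $e^{o(k)}$ possibilities for $a_1\cdots a_{Lk}$. Together with Lemma 3.3(1), this shows that
$$G_w\text{ is an }(\alpha_w-o(1),\,v_w+o(1))\text{-set at scale }r_{\ell(w)^{40}}.\tag{4.3}$$

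**Proposition 4.4.** *For every tame point $x$ there is a branch $\beta$ such that $x\in G_{\beta|n}$ for all large $n$. If $\dim_{\mathrm{loc}}(\mu,x)=\alpha$, then $\alpha_{\beta|n}\to\alpha$.*

*Proof.* The words of the nodes $\sigma_u$ in Lemma 4.3 are prefixes of a single branch $\beta$. Let $w$ be a sufficiently long prefix of $\beta$, and put $\ell=\ell(w)$. By Proposition 3.4, $a_n\in\mathcal A$ for all $n>j_1$.

Let $\ell^{21}\le n\le\ell^{41}$, and choose $u$ with $j_u<n\le j_{u+1}$. Since $j_u\ge n/M$, we have $\ell^{20}\le\langle\sigma_u\rangle<\ell^{60}$. So the level of $\sigma_u$ lies in the window of $w$. It follows that $a_{j_u}=\mathsf e_1$ and $j_u\equiv n_0\pmod\ell$. Therefore either $a_n$ is a marker or
$$a_n=y_{n-j_u}=y^w_{n-n_0}.\tag{4.4}$$
By Lemma 4.3, the markers in this range correspond to distinct nodes of level less than $\ell^3$. There are at most $\ell^6$ of them, so $x\in G_w$.

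Now choose $u$ with $\ell^{40}<j_u\le M\ell^{40}$. Again $a_{j_u}=\mathsf e_1$ and $j_u\equiv n_0\pmod\ell$. This marker is obeyed up to $\ell^{41}$, by (4.4) for data letters and by Lemma 4.3 for markers. Put $k=j_u-1$, so that $Lk\le\ell^{41}$. Both parts of Lemma 3.3 apply, and with (4.2) they give
$$\mu(W_k(x))=r_k^{\alpha_w+o(1)}.$$
This proves the second assertion. ∎

## 5. Prescribing the spectra

### 5.1. The spectra of a labelled tree

Define
$$F(\alpha)=\sup\Bigl\{\liminf_nv_{\beta|n}:\ \alpha_{\beta|n}\to\alpha\Bigr\},\qquad V(q)=\inf_\beta\,\limsup_n\,(q\alpha_{\beta|n}-v_{\beta|n}).$$

**Theorem 5.1.** *The measure $\mu$ satisfies $f_\mu\ge F$ and $\vartheta_\mu\le V$ on $\mathbb R$. Moreover:*

1. *$f_\mu(\alpha)=F(\alpha)$ for $\alpha<s-\varepsilon$;*
2. *$f_\mu(\alpha)\le\max\{F(\alpha),\,s+\varepsilon\}$ for $\alpha<K$;*
3. *$\vartheta_\mu(q)\ge\min\{V(q),\ q(s-\varepsilon)-(s+\varepsilon),\ qK-d\}$ for $q>0$.*

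*Proof.* The first sentence is Proposition 4.2.

A point of local dimension $\alpha<K$ lies in only finitely many $X_k$. By (3.4) and Lemma 2.1, the set $\limsup Y_k$ has dimension at most $s+\varepsilon$, and it contains no point of local dimension less than $s-\varepsilon$. For (1) and (2), it therefore remains to treat the tame points of local dimension $\alpha$.

If $F(\alpha)=-\infty$, there are no such points, by Proposition 4.4. Otherwise let $t>F(\alpha)$. By the same proposition, each such point lies in infinitely many sets $G_w$ with $v_w<t$. By (4.3) and Lemma 2.1, these points form a set of dimension at most $t$.

For (3), let $-t$ be less than the stated minimum. The points which are not tame form an $\mathcal H^{q,t}_\mu$-null set, by (3.4) and Lemma 2.1. Choose $t'\in(-V(q),t)$. By Proposition 4.4, every tame point lies in infinitely many $G_w$ with $v_w-q\alpha_w<t'$. By (4.3) and Lemma 2.1, the tame points also form a null set. Hence $\vartheta_\mu(q)\ge-t$. ∎

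### 5.2. Choosing the labels

*Proof of Theorem A.* By (A2), the chords of $\varphi|_{Q_\pm}$ have bounded slopes, since $0<\alpha=(\varphi(q)+v)/q$ at a point of contact. So $\varphi$ is continuous. Choose $\varepsilon\in(0,1)$ and a rational $s'\in[0,d-1)$ such that
$$|s'-s|<\varepsilon,\qquad2\varepsilon<\min\{\varepsilon_0,\operatorname{dist}(s,J)\},\qquad\varphi(q)<q(s'-\varepsilon)-(s'+\varepsilon)\ \text{ on }Q.$$
Choose a rational $h\in(d-1-\varepsilon,d-1)$. Take $K\ge d+2$ so large that $K-2$ exceeds all points of $J$ and all slopes of these chords, and so that $q(K-2)-d>\varphi(q)$ on $Q$.

We use the construction above with $s'$ in place of $s$. By Theorem 5.1, the two identities in Theorem A follow once we find labels with $F=g$ on $J$ and $V=\varphi$ on $Q$.

For $P=(\alpha,v)$, write $P[q]=q\alpha-v$. Let $\mathcal T_0=\mathcal T\cap\{\alpha\le K-2\}$. Its interior contains all chords of $\varphi|_{Q_\pm}$. Let $\mathcal E$ consist of the following pairs $(P,P')$.

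1. The pairs $(P,P)$, where $P=(\alpha,v)$ with $\alpha\in J$ and $0\le v\le g(\alpha)$.
2. For each rational $q_0\in Q$, the two endpoints of the non-degenerate segment $\{P\in\mathcal T_0:P[q_0]=\varphi(q_0)\}$, in order of increasing $\alpha$.
3. The pairs $(P,P+(u,0))$, where $0<u\le1$, $P\in\mathcal T_0$, and $P[q]\ge\varphi(q)$ on $Q$.

The set $\mathcal E$ is analytic because $g$ is Souslin. It is non-empty because $P=(K-2,0)$ qualifies in (3). We claim that
$$\inf_{(P,P')\in\mathcal E}\max\{P[q],P'[q]\}=\varphi(q)\qquad\text{for }q\in Q.\tag{5.1}$$

For pairs of the first and third kinds, the maximum is at least $\varphi(q)$, by (A3) and by definition. Consider a pair of the second kind, with $q\ne q_0$. If $q$ and $q_0$ are on the same side of $1$, then the chord through them is a convex combination of $P$ and $P'$, so the maximum is again at least $\varphi(q)$. Suppose they are on opposite sides. The affine function $P[\,\cdot\,]-s(\,\cdot\,-1)$ is negative at $q_0$ and positive at $1$. It is therefore positive at $q$, and $P[q]>\varphi(q)$. Finally, letting $q_0\to q$ gives equality in (5.1), since all slopes are bounded.

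Choose a continuous surjection $(\Phi,\Phi')\colon\{0,1,2,\dots\}^{\mathbb N}\to\mathcal E$. For a binary word $w=0^{n_1}1\cdots0^{n_i}10^j$, put $\mathbf n(w)=(n_1,\dots,n_i,0,0,\dots)$ and
$$(\alpha_w,v_w)=\begin{cases}\Phi(\mathbf n(w))&\text{if }|w|\text{ is even},\\ \Phi'(\mathbf n(w))+\bigl(\tfrac1{i+1},0\bigr)&\text{if }|w|\text{ is odd}.\end{cases}$$
These labels lie in $\mathcal T$.

Along a branch with infinitely many ones, the even and odd labels converge to the two members of a pair in $\mathcal E$, and every pair arises in this way. Along any other branch, the labels eventually alternate between $P$ and $P'+(u,0)$, with $(P,P')\in\mathcal E$ and $u>0$.

It follows that $\alpha_{\beta|n}$ converges exactly when $\beta$ has infinitely many ones and its pair is of the first kind. Hence $F=g$ on $J$. Since $Q\subset(0,\infty)$, the branches with finitely many ones do not lower $V$ on $Q$. So (5.1) gives $V=\varphi$ there.

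Finally, let $P=(\alpha,v)$ be a tangent line lying above $\varphi$ on $Q$. It is a limit of chords, so $P\in\mathcal T_0$. Letting $u\to0$ in (3) gives $\vartheta_\mu(q)\le V(q)\le P[q]$ for every real $q$, with equality at the point of tangency. Hence $\vartheta_\mu^*(\alpha)=v$. ∎

*Proof of Corollary B.* Apply Theorem A with $d=2$, $s=1$, $\varepsilon_0=0.1$ and $\varphi(q)=q/2-1/4+\psi(q)$. On $[2,3]$ we have $\varphi(q)<q-1$. Every chord has $0.49\le\alpha\le0.51$ and $0.21\le v\le0.29$. Also $q\alpha-\varphi(q)\ge0.09$ for $\alpha\ge0.45$. So the hypotheses hold.

For the last two assertions, take $\psi$ strictly convex, or take $\psi$ analytic and strictly concave with $g\equiv-\infty$. ∎

## 6. Gatzouras–Lalley measures in three dimensions

Consider an IFS on $\mathbb R^3$ with diagonal linear parts, whose entries satisfy $1>\lambda_{i,1}>\lambda_{i,2}>\lambda_{i,3}>0$. The *$j$th principal projection* of a map is its action on the first $j$ coordinates. We call the system *Gatzouras–Lalley with separation of principal projections* if, for each $j$, the distinct $j$th principal projections form a strongly separated IFS. Openness in Theorem C refers to perturbations of the weights and maps which preserve the coincidences among principal projections.

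For two codings $\gamma,\gamma'$, let $m_j$ be the number of initial places in which their $j$th principal projections agree. By separation and the ordering of the entries, the corresponding points satisfy
$$|x-x'|\asymp\max_j\prod_{n\le m_j}\lambda_{\gamma_n,j}.\tag{6.1}$$

### 6.1. An explicit example

There are three types of maps. For $j\in\{1,2,3\}$, with types read modulo $3$, put
$$\chi_j(j)=64^j,\qquad\chi_j(j+1)=2\cdot64^j,\qquad\chi_j(j+2)=\tfrac12\cdot64^j.$$
Maps of type $i$ contract coordinate $j$ by $81^{-\chi_j(i)}$. There are $9^{\chi_i(i)}$ of them. They send $[0,1]$ to disjoint subintervals in coordinate $i$, and agree in the other coordinates. Maps of different types have disjoint images in the first coordinate. This system is Gatzouras–Lalley with separation of principal projections.

Give type $1$ total weight $9^{-600\chi_1(1)}$, and share the rest equally between types $2$ and $3$. Within each type, use equal weights.

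If the first $n$ letters of a coding include $x_j$ letters of type $j$, put
$$\phi_j(n)=\frac{x_j}{D_j},\qquad\text{where }D_j=x_j+2x_{j+1}+\tfrac12x_{j+2}.$$
The three fractions sum to $1$ when some $x_j$ vanishes. So the cubic form $D_1D_2D_3(1-\sum_j\phi_j)$ is a multiple of $x_1x_2x_3$. Evaluating at $(1,1,1)$ gives the coefficient $49/8$. Hence
$$\phi_1(n)+\phi_2(n)+\phi_3(n)\le1.\tag{6.2}$$

For a coding with types $(i_n)$ and an integer $t\ge1$, let $n_j(t)$ be the least $n$ with $\sum_{l\le n}\chi_j(i_l)\ge t$. Then $n_3(t)\le n_2(t)\le n_1(t)\le t/32+1$, and each $n_j$ takes every positive integer value. Put
$$U(t)=\sum_j\phi_j(n_j(t)).$$

The *approximate cube* of level $t$ is obtained by fixing the $j$th principal projections up to time $n_j(t)$, for each $j$. By (6.1), it is comparable to a ball of radius $81^{-t}$. For a given type sequence, there are $9^{tU(t)+O(1)}$ approximate cubes of level $t$, all of equal measure.

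### 6.2. Proof of Theorem C

**Lemma 6.1.** *The attractor has Hausdorff dimension at least $9/17$.*

*Proof.* Take the type sequence whose $n$th block consists of $4^n$ letters of type $n$ modulo $3$. If $n\equiv j$, then the sum of $\chi_j$ over the preceding blocks is
$$64^j4^n\cdot\frac{\frac18+\frac18+\frac1{64}}{1-\frac1{64}}+O(1)=\frac{17}{63}\,4^{n+3j}+O(1),$$
and block $n$ adds $4^{n+3j}$. Consequently,
$$tU(t)=\sum_n\bigl|I_n\cap[0,t]\bigr|+O(\log t),\qquad\text{where }I_n=4^n\Bigl[\frac{17}{63},\frac{80}{63}\Bigr].$$

The intervals $I_n$ cover all large numbers, and they cover each interval $4^n[68/63,80/63]$ twice. The doubly covered proportion of $[0,t]$ has its local minima at $t=4^n\cdot68/63$, where it tends to $1/17$. So $\liminf U(t)\ge18/17$.

Now choose the maps independently and uniformly within the prescribed types. The resulting measure has lower local dimension at least $9/17$ throughout its support, and the mass distribution principle applies. ∎

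**Lemma 6.2.** *Let $E$ be the set of points whose upper and lower local dimensions differ by at most $1$. Then $\dim_{\mathrm H}E<0.518$.*

*Proof.* The measure of an approximate cube is $9^{-tU(t)+O(1)}$ times the product of the type weights up to time $n_1(t)$. Types $2$ and $3$ have weight at least $1/4$, and $0\le U\le3$. So, up to an error tending to zero, the logarithm of this measure divided by $\log81^{-t}$ lies in the interval
$$300\,\phi_1(n_1(t))+[0,2].$$
At every point of $E$, we therefore have $\limsup\phi_1-\liminf\phi_1\le1/100$.

Choose $t\to\infty$ so that $\phi_3(n_3(t))\to\liminf\phi_3$. Along this sequence, (6.2) gives
$$U(t)\le\sum_j\phi_j(n_2(t))+\frac1{100}+o(1)\le1.01+o(1).$$
So every point of $E$ has $U(t)\le1.02$ for infinitely many $t$. The number of approximate cubes of level $t$ with this property is at most $3^{t/32}\,9^{1.02t+O(1)}$. Hence $\dim_{\mathrm H}E\le0.51+1/128<0.518$. ∎

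*Proof of Theorem C.* Perturb the example slightly. By (6.1), the map which matches points with the same coding is bi-Hölder with exponents close to $1$.

The measure of an approximate cube is a product of weights of principal projections. The logarithm of each such weight changes by a factor close to $1$. Since the upper and lower local dimensions are uniformly bounded, each of them changes by at most $1/2$ at every point, provided that the perturbation is small.

Every point at which the perturbed measure has a local dimension therefore lies in the image of $E$. As $0.518<0.52<9/17$, Lemmas 6.1 and 6.2 give the stated inequalities for all sufficiently small perturbations. Finally, $f_\mu^*(0)=-\sup f_\mu>-\dim_{\mathrm H}\Lambda=\vartheta_\mu(0)$. ∎
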